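\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumerate}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Rl}{\mathrm{R}}
\DeclareMathOperator{\val}{val}

\title{Tropical double ramification loci are equidimensional\\ and connected in codimension one}
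\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulirsch and Zakharov showed that the largest cones of the tropical double ramification locus have codimension $g$ in $M_{g,n}^{trop}$. They conjectured that every maximal cone has this codimension and that the locus is connected in codimension one. We prove the conjecture for all genera and all ramification profiles. We prove the same two statements for the tropicalization of the algebraic double ramification locus, which is smaller in general. The main tool is a description of both loci by a single piecewise linear function on the tropical curve. On a general curve of the locus this function is unique.
\end{abstract}

\section{Introduction}

\subsection{The structure of the double ramification locus}

Fix a genus $g$ and nonzero integers $a=(a_1,\ldots,a_n)$ with sum zero, such that $2g-2+n>0$. We assume throughout that the sum $d$ of the positive $a_i$ is at least $2$. The algebraic double ramification locus $\mathcal{DR}_{g,a}\subseteq\mathcal M_{g,n}$ parametrizes the pointed curves on which $\sum a_ip_i$ is principal. Over an algebraically closed field of characteristic zero with the trivial valuation, it has a tropicalization $\Rl_{g,a}\subseteq M_{g,n}^{trop}$, whose points are called \emph{realizable}.

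Ulirsch and Zakharov \cite{UZ} introduced a combinatorial locus $\DR_{g,a}\supseteq\Rl_{g,a}$. It consists of the tropical curves that, after modification, cover a tree with profile $a$ over two legs (see Section~\ref{sec:covers}). Their main theorem on this locus says that it is a semilinear set of dimension $2g-3+n$ \cite[Theorem~5.2]{UZ}. This determines the dimension of the largest cones only. They conjectured that all maximal cones have this dimension and that $\DR_{g,a}$ is connected in codimension one \cite[Conjecture~5.3]{UZ}, and they verified the cases $d=2$ and $(g,n)=(1,2)$. We prove the conjecture, together with its analogue for $\Rl_{g,a}$.

\begin{maintheorem}\label{thm:main}
For all $g$ and $a$, both $\DR_{g,a}$ and $\Rl_{g,a}$ are of pure dimension $2g-3+n$ and connected in codimension one.
\end{maintheorem}

The space of tropical covers is known to have pure dimension $2g-3+n$. The difficulty is that its map to $M_{g,n}^{trop}$ collapses some maximal cones as soon as $d\geq3$. The structure theorem for subvarieties of tori does not apply either. For a subvariety of $\mathcal M_{g,n}$ one has in general only an upper bound for the dimension of the tropicalization, and the cones of $\DR_{g,a}$ need not come from algebraic covers at all.

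\subsection{Depth functions and realizability}

We replace a cover of a tree by one function $\de$ on the curve: the distance from the image of a point to the line joining the two legs of the tree. The functions that arise are characterized by explicit inequalities on slopes, and we call them \emph{depth functions} (Definition~\ref{def:depth}). A depth function assigns a branch datum to each point, and it is of \emph{Hurwitz type} if all of these data come from covers of $\PP^1$. The general members of our loci are described by \emph{rigid} depth functions (Definition~\ref{def:rigid}).

\begin{maintheorem}\label{thm:depth}
\begin{enumerate}[(i)]
\item A stable tropical curve lies in $\DR_{g,a}$ if and only if it has a depth function, and then it has a least one. It lies in $\Rl_{g,a}$ if and only if it has a depth function of Hurwitz type.
\item A rigid depth function is the only depth function on its curve.
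\item The curves with a rigid depth function are dense in $\DR_{g,a}$. Those on which it is of Hurwitz type are dense in $\Rl_{g,a}$.
\end{enumerate}
\end{maintheorem}

Thus the realizability of a general curve in $\DR_{g,a}$ is decided by one list of Hurwitz numbers with three branch points. The next result shows that the two loci in Theorem~\ref{thm:main} differ, and that Hurwitz numbers cannot be avoided in comparing them.

\begin{maintheorem}\label{thm:compare}
\begin{enumerate}[(i)]
\item If $d\leq3$, then $\DR_{g,a}=\Rl_{g,a}$. If $d\geq4$ and $g\geq5$, then $\DR_{g,a}\setminus\Rl_{g,a}$ has dimension $2g-3+n$.
\item Consider a branch datum with at least three partitions, none equal to $(1,\ldots,1)$. There is an explicit curve in some $\DR_{g,a}$ that is realizable if and only if the datum is.
\end{enumerate}
\end{maintheorem}

For equidimensionality we take a general curve of a maximal cone and a depth function with the least integral. If this function is not rigid, we can either decrease it or move the curve out of the cone. For connectedness we move the branch points onto the line joining the two legs, and show that no collapsed cone is met on the way.

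\subsection{Related work}

\subsubsection{Loci of covers of trees}

Cools and Draisma \cite{CD} computed the dimension of the $d$-gonal locus in $M_g^{trop}$. Draisma and Vargas \cite{DV} studied the local structure of the cones of covers that are not collapsed in $M_g^{trop}$, and Vargas \cite{Var} proved that for $g=2d-2$ these form a space connected in codimension one. Robayo Bargans \cite{Rob} constructed balanced cycles from covers of trees. Connectedness in codimension one is due to Caporaso \cite{Cap} for $M_{g,n}^{trop}$, and to Hampe \cite{Ham} for tropical Hurwitz cycles in genus zero. We use the monodromy graphs of Cavalieri, Johnson, and Markwig \cite{CJM}, which we bring to a normal form in the manner of Clebsch and Hurwitz.

\subsubsection{Realizability of rational functions}

The reduction of realizability to local Hurwitz numbers comes from \cite{ABBR,CMR}. Explicit criteria were given by Speyer \cite{Spe} in genus one, and sufficient conditions by Lam, Ng, and Ranganathan \cite{LNR} in genus two. The idea of building the target tree from the superlevel sets of a function is due to Luo and Manjunath \cite{LM}, who call the result a bifurcation tree. Depth functions are also metric counterparts of the level graphs that Benirschke \cite{Ben} uses to describe the closure of $\mathcal{DR}_{g,a}$. M\"oller, Ulirsch, and Werner \cite{MUW} use level graphs in a similar way to describe the realizability locus of canonical divisors and its maximal cones. The construction behind Theorem~\ref{thm:compare} follows the idea of the non-liftable $4$-gonal graph in \cite{ABBR}, where attached subgraphs force a non-realizable datum at a vertex.

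\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries}

\subsection{Tropical curves}

We use the conventions of \cite{UZ}. A tropical curve is a connected metric graph with legs and with genera $g(x)$ at its points. The \emph{vertices} and \emph{edges} of a stable curve $\Ga$ are those of its stable graph $G$. A \emph{tripod} is a trivalent vertex of genus zero. Put
\[
\kappa(x)=2g(x)-2+\val(x),\qquad N=2g-2+n .
\]
Then $\kappa$ is positive at the vertices and zero elsewhere, and $\sum_x\kappa(x)=N$. A vertex with $\kappa=1$ and valency at least two is a tripod.

A subset of $M_{g,n}^{trop}$ is \emph{semilinear} if its preimage in each cone $\RR_{\geq0}^{E(G)}$ is a finite union of closed rational polyhedral cones. It has \emph{pure dimension} $m$ if all its nonempty open subsets have dimension $m$. It is then \emph{connected in codimension one} if it stays connected after removing any semilinear subset of dimension at most $m-2$. For any cone complex structure, these conditions say that all maximal cones have dimension $m$ and that any two are joined by a chain of maximal cones meeting along facets.

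\subsection{Branch data}\label{sec:data}

A \emph{branch datum} consists of a genus $h\geq0$, a degree $k\geq1$, and a finite family $(\mu^s)_{s\in S}$ of partitions of $k$ whose parts satisfy the Riemann--Hurwitz formula
\begin{equation}\label{eq:RH}
\sum_{s,i}(\mu^s_i-1)=2h-2+2k .
\end{equation}
The partition $(2,1,\ldots,1)$ is called \emph{simple}. The datum is \emph{realizable} if there are permutations of these cycle types that have product $1$ and generate a transitive group. The order of $S$ is irrelevant, because a permutation can be moved past a neighbor by conjugating it.

A permutation is the product of its cycles, and a cycle of length $j$ is a product of $j-1$ transpositions. Hence the following operations, which we call \emph{refinements}, preserve realizability:
\begin{itemize}
\item distributing the parts of a partition among several partitions, each completed by ones;
\item replacing a part $j$ by $j$ ones and adding $j-1$ simple partitions.
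\end{itemize}

\subsection{Covers}\label{sec:covers}

A finite harmonic morphism to a tree is \emph{unramified} if, at every point of the source, the genus, the local degree and the partitions given by the tangent directions satisfy \eqref{eq:RH}. It is of \emph{Hurwitz type} if all these local data are realizable.

A \emph{cover} is an unramified morphism $\ph\colon\tGa\to\De$ of degree $d$ from a curve of genus $g$ to a stable tree with legs $0,\infty,q_1,\ldots,q_N$, with simple profile over each $q_j$. The legs over $0$ are the $p_i$ with $a_i>0$, those over $\infty$ are the $p_i$ with $a_i<0$, and $p_i$ has degree $|a_i|$. We write $L\cong\RR$ for the line from $0$ to $\infty$ in $\De$. Deleting the legs over the $q_j$ and stabilizing gives a curve $\Ga\subseteq\tGa$ in $M_{g,n}^{trop}$, the \emph{core} of $\ph$.

The locus $\DR_{g,a}$ is the set of cores of covers \cite[Section~5.2]{UZ}. In Section~\ref{sec:convention} we compare this with the description by effective morphisms. The locus $\Rl_{g,a}$ is the set of cores of covers of Hurwitz type, by \cite[Theorem~2]{CMR} and \cite[Section~6.5]{UZ}.

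We treat both loci at once. From now on $X$ denotes one of them. If $X=\DR_{g,a}$, every cover is called \emph{allowed}. If $X=\Rl_{g,a}$, allowed means of Hurwitz type. The same convention applies to the degenerations and depth functions defined below.

Covers have finitely many combinatorial types. The covers of a type $\theta$ are parametrized by the edge lengths of the target tree, which has at most $N-1$ edges. The edge lengths of the core are given by a rational linear map $\lambda_\theta$ of these parameters. Contracting edges of the target, together with their preimages, turns an allowed type into an allowed type \cite{CMR}. Hence $X$ is semilinear of dimension at most $N-1$.

Contractions can be reversed, one vertex of the source at a time. A \emph{degeneration} of a branch datum over a tree $T$ with set of legs $S$ is an unramified morphism of degree $k$ from a connected weighted graph of genus $h$ onto $T$, with profile $\mu^s$ over $s$.

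\begin{lemma}[{\cite[Lemma~5.4 and Remark~5.5]{UZ}}]\label{lem:UZ}
Every branch datum has a degeneration over every such tree. A realizable datum has one of Hurwitz type.
\end{lemma}

We will use the usual explicit form of the second statement. Divide a realizing tuple of permutations into two cyclically consecutive blocks. This gives a degeneration of Hurwitz type over a tree with one edge. Its vertices are the orbits of the two groups generated by the blocks, and its edges are the cycles of the product of one block.

\section{Depth functions}

\subsection{An intrinsic description of the two loci}

Let $\Ga\in M_{g,n}^{trop}$ carry a harmonic function $f$ with integer slopes and outgoing slope $-a_i$ on $p_i$. Such a function is unique up to a constant, and it exists exactly when $\sum a_ip_i$ is principal. We regard its existence as part of the definition of a depth function. Let $\Ga_0$ be the union of the closed edges and legs on which $f$ is not constant. The other edges are called \emph{flat}.

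Let $\de$ be a continuous piecewise linear function on $\Ga$ with integer slopes. Write $s_h$ for its outgoing slope in a tangent direction $h$. For $x\in\Ga$ put
\[
s(x)=\sum_{h\in T_x\Ga}s_h,\qquad r(x)=\kappa(x)-s(x).
\]
If $x\in\Ga_0$, let $d(x)$ be the sum of the positive outgoing slopes of $f$ at $x$. Otherwise let $d(x)=-\sum_{s_h<0}s_h$. A \emph{branch} at $x$ is the set of tangent directions that point into a given component of $\{\de>\de(x)\}$ adjacent to $x$. Let $b(x)$ be the number of branches.

\begin{definition}\label{def:depth}
The function $\de$ is a \emph{depth function} if the following conditions hold.
\begin{enumerate}
\item[(D1)] It vanishes on $\Ga_0$. Outside $\Ga_0$ it is positive and has nonzero slopes.
\item[(D2)] For all $x$ we have $r(x)\geq0$, and $d(x)\geq2$ if $g(x)>0$.
\item[(D3)] For all $x$ and every branch $\beta$ at $x$ we have $\sum_{h\in\beta}s_h\leq d(x)$.
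\end{enumerate}
\end{definition}

These conditions imply $d(x)\geq1$. In each direction $h$ exactly one of $f$ and $\de$ has a nonzero slope. Denoting its absolute value by $m_h$, we have
\begin{equation}\label{eq:r}
r(x)=2g(x)-2+2d(x)-\sum_{h\in T_x\Ga}(m_h-1).
\end{equation}
In particular $r(x)=0$ when $d(x)=1$. Also $\sum_xr(x)=N$. The \emph{local datum} of $\de$ at $x$ has genus $g(x)$, degree $d(x)$, and the following partitions:
\begin{itemize}
\item the \emph{full} partitions: for $x\in\Ga_0$ the two given by the positive and by the negative slopes of $f$, and for $x\notin\Ga_0$ the one given by the negative slopes of $\de$;
\item for each branch, its slopes completed by ones;
\item $r(x)$ simple partitions.
\end{itemize}
By \eqref{eq:r} this is a branch datum. The parts that come from tangent directions of $\Ga$ are called \emph{marked}. We say that $\de$ is of \emph{Hurwitz type} if all its local data are realizable.

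\begin{proposition}\label{prop:criterion}
A curve lies in $X$ if and only if it has an allowed depth function. Every allowed depth function has the form $x\mapsto\operatorname{dist}(\ph(x),L)$ for an allowed cover $\ph$ with the same local data on $\Ga$, up to additional partitions $(1,\ldots,1)$.
\end{proposition}

\begin{proof}
Let $\ph$ be an allowed cover with core $\Ga$. Composing $\ph$ with the retraction onto $L$ gives the function $f$. A direction of $\tGa$ that maps along $L$ or towards $L$ can be continued to a leg $p_i$ by lifting a geodesic ray. So $\ph^{-1}(L)=\Ga_0$, and at a point of $\Ga$ all such directions belong to $\Ga$. Put $\de(x)=\operatorname{dist}(\ph(x),L)$. Then (D1) holds and $d(x)$ is the local degree of $\ph$.

By \eqref{eq:RH} and \eqref{eq:r}, the number $r(x)$ is the total ramification of the directions at $x$ that do not belong to $\Ga$. Moreover \eqref{eq:RH} forces $g(x)=0$ if $d(x)=1$. This gives (D2). Since $\De$ is a tree, the directions in a branch have the same image, and (D3) follows from harmonicity. The local data of $\de$ are refinements of those of $\ph$, so $\de$ is allowed.

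Conversely, let $\de$ be an allowed depth function. Let $U$ be a component of $\Ga\setminus\Ga_0$. Identify two points of $\overline U$ if both have depth zero, or if they have the same depth $t>0$ and lie in the same component of $\{\de\geq t\}$. As in \cite{LM}, the quotient is a rooted metric tree on which $\de$ is the distance to the root. Attach this tree to $L=\RR$ at the point $f(U)$. Doing so for all $U$ gives a tree $\De'$ and a map $\ph\colon\Ga\to\De'$ with expansion factors $m_h$.

For $x\in\Ga$, each direction at $\ph(x)$ along or towards $L$ receives total degree $d(x)$ from $x$. Any other direction receives at most one branch, and hence a total degree $j\leq d(x)$. Attach to $x$ a further $d(x)-j$ copies of the part of $\De'$ beyond this direction, each mapping isometrically. This is needed at only finitely many points, and it makes $\ph$ harmonic.

Finally, attach $r(x)$ legs at $\ph(x)$ for each $x$. Cover each of them by one leg of degree two at $x$ and otherwise by legs of degree one. By \eqref{eq:r} we obtain a cover with core $\Ga$. It has the stated local data on $\Ga$ and local degree one on the attached copies, so it is allowed.
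\end{proof}

\begin{proposition}\label{prop:min}
On every $\Ga\in X$ there is an allowed depth function that minimizes $\int_\Ga\de$ among allowed depth functions. If $X=\DR_{g,a}$, it is pointwise the least depth function.
\end{proposition}

\begin{proof}
Fix an allowed type of covers. On the edges of the source that lie in the core, $\de$ has fixed slopes. As we range over the covers of this type and their contractions, the lengths of these edges range over a closed polyhedral cone. The length vectors that give $\Ga$ form a closed bounded subset, on which the integral is continuous. There are finitely many types, so the minimum exists.

It remains to show that the minimum $\de''$ of two depth functions $\de,\de'$ is a depth function. Condition (D1) is clear. Suppose that $\de(x)\leq\de'(x)$. Then the outgoing slopes of $\de''$ at $x$ are at most those of $\de$, and $\{\de''>\de''(x)\}\subseteq\{\de>\de(x)\}$. So $r(x)$ and $d(x)$ do not decrease, and every branch of $\de''$ is contained in a branch of $\de$. This gives (D2) and (D3).
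\end{proof}

This proves Theorem~\ref{thm:depth}(i). At the simplest points the conditions are easy to check.

\begin{lemma}\label{lem:small}
Let $\de$ satisfy \textup{(D1)}, and let $x\notin\Ga_0$ be a tripod or an interior point of an edge. Then \textup{(D2)} and \textup{(D3)} hold at $x$ if and only if either $s(x)\leq0$, or $x$ is a tripod with $s(x)=1$ and $b(x)=2$. In these cases the local datum is realizable.
\end{lemma}

\begin{proof}
The positive slopes at $x$ add up to $d(x)+s(x)$. So both conditions hold if $s(x)\leq0$. If $s(x)>0$, then (D2) forces $x$ to be a tripod with $s(x)=1$, and (D3) forces two branches. The slopes are then $i,j,-(i+j-1)$ with $i,j\geq1$, and both conditions hold.

In the last case the datum is realized by the polynomial $\int z^{i-1}(1-z)^{j-1}dz$, which has different values at $0$ and $1$. If $s(x)\leq0$, take a rational function on $\PP^1$ with a point of order $s_h$ for each direction $h$, with $-s(x)$ further simple zeros, and with no other zeros or poles. The local datum is a refinement of the branch datum of this function.
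\end{proof}

Thus the conditions in the interior of a flat edge say only that $\de$ is concave there. By concavity, the branches at a vertex $v$ can be read off from $G$:
\begin{itemize}
\item[$(*)$] Two directions of positive slope at $v$ lie in the same branch if and only if they form a loop, or they lead to the same component of the subgraph of $G$ induced on the vertices deeper than $v$.
\end{itemize}

\subsection{Nodes and deformations}\label{sec:nodes}

A depth function is \emph{taut} if on no flat edge does a nonzero integer lie strictly between its initial and final slopes. A flat edge is then either \emph{straight}, meaning that $\de$ is linear on it, or \emph{bent}, meaning that $\de$ has exactly one break on it. At a break either the slope drops by one and $r=1$, or it drops from $1$ to $-1$ and $r=2$. A break of the second kind is a \emph{peak}.

Consider the equivalence relation on vertices generated by identifying two vertices that have the same depth $t$ and are adjacent to a common component of $\{\de>t\}$. Its classes are called \emph{nodes}. For a node $c$ of depth $t$, let $r(c)=\sum_{v\in c}r(v)$, and let $b(c)$ be the number of components of $\{\de>t\}$ adjacent to $c$. The \emph{index} of $c$ is
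\[
\iota(c)=\begin{cases}r(c)+b(c)&\text{if }t=0,\\ r(c)+b(c)-1&\text{if }t>0.\end{cases}
\]
Define $\iota(v)$ for a vertex by the same formula. The local datum at $v$ has $\iota(v)+2$ partitions, and $\iota(v)\leq\iota(c)$ for $v\in c$.

A \emph{chain} is a sequence of vertices in which each step either follows a straight edge or stays within a node. A vertex is \emph{anchored} if a chain joins it to a vertex of $\Ga_0$.

\begin{definition}\label{def:rigid}
A depth function is \emph{rigid} if it is taut, every node has index one, and every vertex is anchored.
\end{definition}

\begin{lemma}\label{lem:index}
Every vertex $v$ has $\iota(v)\geq1$. If $v\notin\Ga_0$ and $\iota(v)=1$, then either $(r(v),b(v))=(0,2)$, or $v$ is a tripod with $(r(v),b(v))=(1,1)$.
\end{lemma}

\begin{proof}
If $v\in\Ga_0$ and $b(v)=0$, then $r(v)=\kappa(v)\geq1$. Now let $v\notin\Ga_0$. If $b(v)=0$, then $d(v)\geq2$, since $v$ is not a leaf of genus zero. Hence $r(v)=\kappa(v)+d(v)\geq3$. If $b(v)=1$, then $s(v)\leq0$ by (D3). Hence $r(v)\geq\kappa(v)\geq1$, and $r(v)=1$ only for a tripod. The remaining cases are immediate.
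\end{proof}

\begin{lemma}\label{lem:count}
If $\de$ is taut with $B$ bent edges, then $\sum_c\iota(c)=N-B$.
\end{lemma}

\begin{proof}
Let $P$ be the number of peaks and $M_+$ the number of nodes of positive depth. Then $\sum_cr(c)=N-B-P$, so we must show that $\sum_cb(c)=P+M_+$.

Let $U$ be a component of $\{\de>\de(c)\}$ adjacent to a node $c$. If $U$ contains no vertex, it is an interval around one peak. Otherwise let $t$ be the least depth of a vertex in $U$. Since $\de$ has no local minimum inside an edge, $U$ retracts onto $U\cap\{\de\geq t\}$, and the vertices of depth $t$ in $U$ form a single node. So $(c,U)$ determines a peak or a node of positive depth.

This assignment is bijective. Given a peak or a node of positive depth, let $t$ decrease from its depth until the component of $\{\de>t\}$ containing it first has a vertex on its boundary. This recovers $U$ and $c$.
\end{proof}

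Let $\de$ be taut and allowed, with $M$ nodes and $B$ bent edges. The \emph{height} of a node is its depth if that is positive, and the value of $f$ on it otherwise. We normalize $f$ to vanish at one node of depth zero. The other heights and the lengths of the bent edges give $M+B-1$ parameters. The length of an edge that is straight or lies in $\Ga_0$ is the difference of $\de$ or of $f$ at its ends, divided by its slope. Keeping the slopes fixed, we obtain a rational linear map
\[
\Lambda\colon\RR^{M+B-1}\longrightarrow\RR^{E(G)}
\]
that sends the initial parameters to the edge lengths of $\Ga$.

For nearby parameters we get a curve with functions $f$ and $\de$ of the same slopes. On a bent edge, $\de$ is the minimum of the two affine functions determined by its ends. To follow the branches we use a consequence of $(*)$:
\begin{itemize}
\item[$(**)$] Suppose that the positive depths of vertices are perturbed slightly and the slopes are kept. Then the branches at a vertex $v$ can only merge. Two of them merge exactly when their components become linked through vertices of the node of $v$ that have become deeper than $v$.
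\end{itemize}

\begin{lemma}\label{lem:deform}
The map $\Lambda$ sends a neighborhood of the initial parameters into $X$. If every vertex is anchored, then $\Lambda$ is injective. If $\de$ is rigid, then $X$ has dimension $N-1$ at $\Ga$.
\end{lemma}

\begin{proof}
The vertices of a node keep a common depth, so by $(**)$ no local datum changes. Proposition~\ref{prop:criterion} gives the first claim. The edge lengths determine $f$, and along chains they determine the depths of all anchored vertices. This gives the second claim. If $\de$ is rigid, then $M=N-B$ by Lemma~\ref{lem:count}, and the third follows.
\end{proof}

\subsection{Uniqueness of rigid depth functions}

\begin{proof}[Proof of Theorem~\ref{thm:depth}(ii)]
Let $\de$ be rigid and let $\de'$ be any depth function on the same curve. Let $Z$ be the set on which $\de-\de'$ attains its maximum. At every $x\in Z$ we have
\begin{equation}\label{eq:compare}
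s'_h\geq s_h\ \text{ for all }h\in T_x\Ga,\qquad \{\de>\de(x)\}\subseteq\{\de'>\de'(x)\}.
\end{equation}
On a segment of an edge where $\de$ is linear, $\de-\de'$ is convex. So $Z$ contains the whole segment if it contains an interior point, or an endpoint at which the two slopes along the segment agree.

First, $Z$ contains a vertex. Otherwise it would contain a break of $\de$ at which both inequalities $s'_h\geq s_h$ are strict. Since slopes are nonzero, this gives $s'(x)>0$, contrary to concavity.

Second, $s'_h=s_h$ for all $h$ at every vertex $v\in Z$. If $r(v)=0$, this follows from $r'(v)\geq0$. If $r(v)=1$ and $v\in\Ga_0$, then $b(v)=0$ and all slopes vanish. By Lemma~\ref{lem:index}, the remaining case is a tripod with $s(v)=0$ and one branch. A strict inequality would force exactly one slope to increase, by exactly one, so no slope changes sign. By \eqref{eq:compare} we would have $s'(v)=1$ and $b'(v)=1$, contrary to Lemma~\ref{lem:small}. It follows that $Z$ contains every straight edge at $v$.

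Third, if $Z$ contains a vertex $v$, then it contains its node $c$. If $v\in\Ga_0$, the maximum is zero and $\Ga_0\subseteq Z$. Otherwise suppose that $w\in c\setminus Z$. Since $\iota(c)=1$, Lemma~\ref{lem:index} shows that $r(v)=0$ and that $v$ and $w$ are adjacent to the same two components of $\{\de>\de(v)\}$. We have $\de'(w)>\de'(v)$, so by \eqref{eq:compare} these are linked through $w$ in $\{\de'>\de'(v)\}$. Then $\de'$ has a single branch at $v$, although $s'(v)=\kappa(v)>0$. This violates (D3).

So $Z$ contains every chain that meets it. As all vertices are anchored, $Z$ meets $\Ga_0$. Hence the maximum is zero and $Z$ contains all vertices. The two functions therefore have the same values and slopes at all vertices. Since $\de$ is taut and $\de'$ is concave with nonzero integer slopes on flat edges, they coincide.
\end{proof}

\section{Equidimensionality}

In this section we prove the following restatement of Theorem~\ref{thm:depth}(iii). By Lemma~\ref{lem:deform}, it implies that $X$ has pure dimension $N-1=2g-3+n$.

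\begin{theorem}\label{thm:dense}
Every nonempty open subset of $X$ contains a curve with an allowed rigid depth function.
\end{theorem}

\subsection{A lemma on splitting vertices}

A degeneration supplied by Lemma~\ref{lem:UZ} may disappear when we pass to the core. We need one that survives.

\begin{lemma}\label{lem:split}
Let $\de$ be an allowed depth function on $\Ga$, and let $v$ be a vertex with $\iota(v)\geq2$ that is not a tripod. Then $\Ga$ is a limit of curves in $X$ that have more edges than $\Ga$.
\end{lemma}

\begin{proof}
Call a degeneration of the local datum at $v$ \emph{visible} if an edge remains after we delete its unmarked legs and stabilize. This is the case if two vertices survive stabilization. Since $v$ is not a tripod, it is also the case if a tripod survives.

It suffices to find an allowed visible degeneration. Indeed, take the cover $\ph$ of Proposition~\ref{prop:criterion}. Add the additional directions at $\ph(v)$ to the target of the degeneration, covered by unmarked legs of degree one. Insert the result in place of $v$, and degenerate the other vertices over $\ph(v)$ by Lemma~\ref{lem:UZ}. We obtain an allowed type that contracts to the type of $\ph$ and whose core has more edges than $\Ga$.

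Write $r=r(v)$ and $b=b(v)$. The datum has at least four partitions. In what follows, ``simple'' refers to the $r$ simple partitions without marked parts.

\medskip\noindent\emph{Case 1: $v\in\Ga_0$.}
Take an allowed degeneration over a tree with one edge, having on each side one full partition and at least one other partition. Every vertex has a marked leg, so no edge is pruned. By \eqref{eq:RH}, a vertex of genus zero with only one edge and only one leg over a full partition has no further ramification. Hence a vertex survives if it has a marked or a ramified leg over one of the other partitions. There is such a vertex on each side.

\medskip\noindent\emph{Case 2: $v\notin\Ga_0$ and $b\leq1$.}
All but at most two of the partitions are simple. So there is a trivalent tree in which every vertex has a simple leg. Take an allowed degeneration over it. By \eqref{eq:RH}, each vertex of the source has genus zero and at most three half-edges over the other two directions. Hence every surviving vertex is a tripod.

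\medskip
From now on $v\notin\Ga_0$ and $b\geq2$. Denote the branches by $\beta_1,\ldots,\beta_b$. We will use the following observation twice.
\begin{itemize}
\item[$(\dagger)$] Let $b\geq3$, and consider a degeneration over the tree whose edge separates $\beta_1,\beta_2$ from the other partitions. It is visible if some vertex has marked legs over both $\beta_1$ and $\beta_2$.
\end{itemize}
Indeed, on the other side there is a vertex with marked legs over $\beta_3$ and over the full partition. The two vertices are joined by a path, so both survive.

\medskip\noindent\emph{Case 3: $X=\DR_{g,a}$.}
Suppose first that $b\geq3$. If the marked parts of $\beta_1$ and $\beta_2$ together add up to more than $d(v)$, then by harmonicity every degeneration over the tree in $(\dagger)$ has a vertex as required.

Otherwise choose marked parts $i$ of $\beta_1$ and $j$ of $\beta_2$. On the side of $\beta_1,\beta_2$, take a vertex of degree $i+j-1$ carrying these two parts, a vertex of degree $k$ for each other marked part $k$ of $\beta_1$ or $\beta_2$, and enough vertices of degree one to reach total degree $d(v)$. Give them genus zero and distribute the unmarked ones among them. Join each by a single edge to one vertex of genus $g(v)$ and degree $d(v)$ on the other side. Formula \eqref{eq:RH} holds at every vertex, and $(\dagger)$ applies.

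Now let $b=2$, so that $r\geq1$. Suppose that some partition has two marked parts $i,j$. Separate this partition and one simple partition from the rest. On their side, take a vertex of degree $i+j$ carrying $i$, $j$ and the ramified simple leg, and a vertex of degree $k$ for every other part $k$ of the partition. Give them genus zero and join them to one vertex of genus $g(v)$ as before. The first vertex survives as a tripod.

If no partition has two marked parts, then $\val(v)=3$. So $g(v)\geq1$, and the full partition is $(d(v))$ with $d(v)\geq2$. Put it and one simple partition on a vertex of genus zero. Join this vertex by two edges of degrees $1$ and $d(v)-1$ to a vertex of genus $g(v)-1$ carrying the rest. Again the first vertex survives as a tripod.

\medskip\noindent\emph{Case 4: $X=\Rl_{g,a}$.}
Realize the datum by permutations $\si_1,\ldots,\si_b$ for the branches, transpositions $\tau_1,\ldots,\tau_r$, and the inverse of their product for the full partition. We omit the last permutation from the notation. Let $A_l$ be the union of the marked cycles of $\si_l$, and let $A=\bigcup A_l$. Each $A_l$ is nonempty, and $\si_l$ fixes its complement pointwise.

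Suppose that $r=0$, so that $b\geq3$. By transitivity the $A_l$ are not pairwise disjoint. Choose $l<l'$ with $A_l\cap A_{l'}\neq\emptyset$ and $l'-l$ minimal. The permutations in between commute with $\si_l$, so we can make $\si_l$ and $\si_{l'}$ consecutive. Use them as one block. The orbit of a point of $A_l\cap A_{l'}$ is a vertex as in $(\dagger)$.

Suppose that $r\geq1$. Call one of the $\tau$'s \emph{good} if every orbit of the group generated by the remaining permutations meets $A$. A good transposition can be moved to the end without changing the others. Then take it and the full partition as one block. Every vertex of the resulting degeneration has a marked leg, so no edge is pruned. By \eqref{eq:RH}, the vertex with the ramified leg of this transposition survives as a tripod. It therefore suffices to find a realization with a good transposition.

Assume that ours has none. Form the connected graph whose vertices are the orbits of $\langle\si_1,\ldots,\si_b\rangle$ and whose edges are the $\tau$'s. Each edge is a bridge with one side disjoint from $A$. It follows that $A$ is a single orbit, and that the first of the $\tau$'s to move a point of $A$ has the form $\tau=(i\,j)$ with $i\in A$ and $j\notin A$.

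Move $\tau$ to the left past the earlier $\tau$'s. They fix $A$ pointwise, so $\tau$ keeps this form. It commutes with each $\si_l$ for which $i\notin A_l$. We may thus continue until it directly follows a permutation $\si_l$ with a marked cycle $C$ containing $i$. Since $A$ is a single orbit and $b\geq2$, the cycle $C$ contains a point $i'\in A_{l'}$ for some $l'\neq l$.

The product $\si_l\tau$ has a cycle on $C\cup\{j\}$. Conjugate $\si_l$ and $\tau$ by the power of this cycle that sends $j$ to $i'$. This changes neither their product nor the orbits of the group they generate, so we still have a realization. The new transposition exchanges $i'\in A_{l'}$ with a point of a marked cycle of the new $\si_l$. Every orbit of the remaining permutations contains one of these two points, so this transposition is good.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

Among the curves in the given open set, consider those with the largest number of edges, and let $G$ be the graph of one of them. Near such a curve all curves of $X$ have the same graph. Since $X$ is semilinear, we can choose such a curve $\Ga$ so that, near its length vector, the preimage of $X$ in $\RR^{E(G)}$ agrees with a rational linear subspace $W$. We may also assume that this vector lies in no proper rational subspace of $W$.

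Let $\de$ be an allowed depth function on $\Ga$ with the least integral. We show that $\de$ is rigid. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:dichotomy}
\text{every vertex of $\Ga$ has index one or is a tripod.}
\end{equation}

\noindent\textbf{Step 1: $\de$ is taut.}
Suppose that a nonzero integer $k$ lies strictly between the initial and final slopes on a flat edge. Take the supporting affine function of slope $k$ on this edge, subtract a small constant, and replace $\de$ by its minimum with the result. The new function is concave on the edge and unchanged near the vertices. By $(*)$ and Lemma~\ref{lem:small}, it is an allowed depth function. It has a smaller integral, a contradiction.

\medskip\noindent\textbf{Step 2: every vertex is anchored.}
Otherwise subtract a small $\eps>0$ from the depths of all vertices that are not anchored, keeping the edge lengths and the slopes. This is possible because each straight edge has either both or neither of its ends among these vertices. On a bent edge, each of the two affine functions that define $\de$ decreases by $0$ or $\eps$. We have moved a union of nodes, so by $(**)$ the result is an allowed depth function. This again contradicts minimality.

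By Lemma~\ref{lem:deform}, the map $\Lambda$ is now injective with image in $W$. Its image is a rational subspace that contains the length vector of $\Ga$. Therefore
\begin{equation}\label{eq:dimW}
\dim W=M+B-1 .
\end{equation}

\noindent\textbf{Step 3: two operations that are impossible.}
Let $c$ be a node of positive depth, and choose a shortest chain from $\Ga_0$ to $c$. Its last step follows a straight edge $e$ from a vertex $u$ to a vertex $v\in c$, and it does not meet $c$ earlier. We claim that neither of the following operations yields allowed local data at all vertices for all small $\eps>0$.
\begin{enumerate}[(a)]
\item Write $c=c'\sqcup c''$ with $v\in c'$ and $c''\neq\emptyset$, and give $c''$ a depth that is smaller by $\eps$ than that of $c'$.
\item Increase the slope at $v$ along $e$ to the next nonzero integer, so that $e$ acquires a break near $v$. Here the depth of $c$ is smaller by $\eps$ than the value at $v$ of the affine function on $e$ determined by $u$.
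\end{enumerate}
By $(*)$ and $(**)$, the resulting local data do not depend on $\eps$ or on small changes of the other parameters. Suppose that they are allowed. Repeat the construction of $\Lambda$, treating $c'$ and $c''$ as separate nodes in (a), and $e$ as a bent edge in (b). We get a linear map on a space of dimension $M+B$ that sends a nonempty open set into $W$. By \eqref{eq:dimW} it is not injective. As in Lemma~\ref{lem:deform}, it follows that the set $Z$ of vertices that are no longer anchored is nonempty.

In (a), the chosen chain still anchors $c'$. If $c''$ were anchored too, all vertices would be. So $Z$ contains $c''$ and misses $c'$. In (b), the same reasoning shows that $Z$ contains $c$ and misses $u$. Hence subtracting $\eps$ from the depths of the vertices in $Z$, as in Step~2, performs the operation without changing any edge length. We obtain an allowed depth function on $\Ga$ with a smaller integral. This contradiction proves the claim.

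\medskip\noindent\textbf{Step 4: nodes of positive depth have index one.}
Keep the notation of Step~3. By \eqref{eq:dichotomy}, every vertex of $c$ has at most two branches. We first show that $\iota(c)=\iota(v)$.

Suppose that $b(v)\leq1$. If $c\neq\{v\}$, apply (a) with $c'=\{v\}$. By $(**)$ no branches merge, contrary to Step~3. So $c=\{v\}$.

Suppose that $b(v)=2$, and let $U_1,U_2$ be the two components adjacent to $v$. Let $c'$ be the set of vertices of $c$ adjacent to both. If $c'\neq c$, then (a) links only $U_1$ with $U_2$, and no vertex of $c''$ is adjacent to both. No branches merge, which is again impossible. So $c'=c$ and $b(c)=2$. Now suppose that some $w\in c\setminus\{v\}$ has $r(w)\geq1$. Then $\iota(w)\geq2$, so $w$ is a tripod with $s(w)\leq0$. Operation (a) with $c''=\{w\}$ merges the two branches at $w$ and changes nothing else. This is allowed by Lemma~\ref{lem:small}, contrary to Step~3. So $r(c)=r(v)$.

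In both cases $\iota(c)=\iota(v)$. Assume that $\iota(v)\geq2$. Then $v$ is a tripod, and
\[
s(v)=1-r(v)\leq b(v)-2 .
\]
Apply (b). If the slope at $v$ along $e$ is not $-1$, then $s(v)$ increases by one and $b(v)$ is unchanged. If it is $-1$, then $b(v)\leq1$, because two positive slopes would give $s(v)>0$. In that case $s(v)$ increases by two, and by $(*)$ the edge $e$ forms a new branch. Either way the new values satisfy $s(v)\leq b(v)-1\leq1$. By Lemma~\ref{lem:small} the new datum at $v$ is allowed, and by $(*)$ the data at the other vertices are unchanged. This contradicts Step~3, so $\iota(c)=1$.

\medskip\noindent\textbf{Step 5: nodes of depth zero have index one.}
A tripod $v\in\Ga_0$ satisfies $r(v)+b(v)\leq r(v)+s(v)=1$. By \eqref{eq:dichotomy}, all vertices of $\Ga_0$ therefore have $r(v)+b(v)=1$. A node of depth zero is thus either a single vertex with $r=1$ and $b=0$, or a set of vertices with $r=0$, all adjacent to the same single component. Its index is one. Hence $\de$ is rigid. \qed

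\section{Connectedness in codimension one}

Call an allowed type $\theta$ of covers \emph{essential} if its target is trivalent and $\lambda_\theta$ is injective. All other allowed types have images of dimension less than $N-1$. Since $X$ has pure dimension $N-1$, it is the union of the images of the closed cones of essential types. We do not distinguish types that differ by a relabeling of the $q_j$, as they have the same image.

Two essential types are \emph{adjacent} if they become equal after one target edge is contracted in each. Their images then share a cone of dimension $N-2$. To finish the proof of Theorem~\ref{thm:main}, it suffices to connect any two essential types by adjacencies.

\subsection{Reduction to monodromy graphs}

A type is \emph{linear} if all vertices of its target are trivalent and lie on $L$.

\begin{proposition}\label{prop:pull}
Every essential type is connected by adjacencies to a linear type.
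\end{proposition}

\begin{proof}
Let $\theta$ be essential and not linear. Some vertex on $L$ is joined by an edge to a vertex outside $L$. Let $\alpha,\beta$ be the other two edges or legs at the latter vertex. Contract the connecting edge. Then expand the resulting four-valent vertex so that $\alpha$ and $\beta$ are attached at the two ends of a new edge $e\subset L$. By Lemma~\ref{lem:UZ} there is an allowed type $\theta'$ over the new tree with the same contraction as $\theta$. We show that $\theta'$ is essential.

Since $\lambda_\theta$ is injective, every bounded edge of the target of $\theta$ has a preimage in the core. An edge of the source lies outside the core exactly when it cuts off a subgraph of genus zero without legs $p_i$. This property is unaffected by contracting other edges. So in $\theta'$, each of $\alpha,\beta$ is either a leg $q_j$ or has a preimage in the core.

Recall that the preimage of $L$ lies in the core. If $\alpha$ has a preimage in the core, its endpoint over $L$ has valency at least three in the core. If $\alpha$ is a leg, then by \eqref{eq:RH} the same holds for the endpoint of its ramified preimage. The same applies to $\beta$. So there is a vertex of the core over each end of $e$.

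The length of $e$ is the difference of the values of $f$ at these two vertices. Summing slopes along a path, we see that it is a linear function of the edge lengths of the core. Hence the kernel of $\lambda_{\theta'}$ lies in the hyperplane where $e$ has length zero. On this hyperplane $\lambda_{\theta'}$ is the length map of the common contraction, which is injective because $\lambda_\theta$ is. So $\theta'$ is essential. It has one more vertex on $L$ than $\theta$, and we conclude by induction.
\end{proof}

\subsection{A normal form for monodromy graphs}

In a linear type, \eqref{eq:RH} shows that the core has exactly one vertex over each vertex of the target, and that it is a tripod. Linear types are therefore the same as \emph{monodromy graphs} \cite{CJM}. These are connected trivalent graphs of genus $g$ with totally ordered vertices and positive integer edge weights. Edges are directed from earlier to later vertices. The leg $p_i$ has weight $|a_i|$, and it is incoming if $a_i>0$ and outgoing otherwise. Each vertex conserves weight, and is either a \emph{join} of two edges into one or a \emph{cut} of one edge into two.

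Every linear type is of Hurwitz type, since a transposition can join any two cycles into one. Its length map is injective, by the argument just given for the edge $e$. So every linear type is essential for both choices of $X$.

\begin{proposition}\label{prop:normal}
Any two linear types are connected by adjacencies.
\end{proposition}

\begin{proof}
We may take two consecutive vertices, contract the edges between them, forget their order, and undo this in any other way. Call a join \emph{mixing} if its incoming edges lie in different components of the part of the graph that precedes it.

A mixing join $w$ that is not the first vertex can be moved one place earlier. Let $u$ be the preceding vertex. If no edge connects $u$ to $w$, exchange them. Otherwise there is exactly one such edge. Let $z$ be the other incoming edge of $w$, and let $y$ be any incoming edge of $u$. Contract the connecting edge, and resolve the four-valent vertex by first joining $y$ and $z$. This join is mixing.

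If there are at least two incoming legs, then a mixing join exists by connectedness, and we can make it the first vertex. Repeating this with the rest of the graph, we arrange that the graph starts with a tree of joins that merges all incoming legs into one edge of weight $d$. Within this tree, the join at which two given legs meet can be moved to the front: always choose for $y$ the edge that descends from one of them. So we may assume that the incoming legs are joined in a fixed order. By symmetry, we can make the rest of the graph end with a fixed tree of cuts.

The middle part has genus $g$, with one incoming and one outgoing edge of weight $d$. If $g>0$, it begins with a cut. The part after this cut is connected, because every vertex has a directed path to the outgoing edge. So we can make its first vertex the join of the two edges produced by the cut. Continuing in this way, we reach a chain of $g$ pairs of parallel edges. The weights on each pair can be changed to $1$ and $d-1$ by a single move. The result depends only on $g$ and $a$.
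\end{proof}

Theorem~\ref{thm:dense} and Propositions~\ref{prop:pull} and~\ref{prop:normal} together prove Theorem~\ref{thm:main}.

\subsection{Points of local degree one}\label{sec:convention}

In \cite[Definition~5.1]{UZ} the locus is first described by finite harmonic morphisms from modifications of $\Ga$ to trees with legs $0,\infty$ that are \emph{effective}. This means that at every point the left side of \eqref{eq:RH} is at most the right side. Such a morphism is then turned into a cover by adding legs. That step requires points of positive genus to have local degree at least two, and the examples in \cite{UZ} are computed with this convention. The conjecture holds without the convention as well.

\begin{proposition}
The locus defined by all effective morphisms, including those with points of positive genus and local degree one, has pure dimension $N-1$ and is connected in codimension one.
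\end{proposition}

\begin{proof}
For $0\leq j\leq g$, let $Y_j\subseteq M_{g-j,n+j}^{trop}$ be the preimage of $\DR_{g-j,a}$ under the forgetful map. If $(g-j,n)=(0,2)$, take the whole moduli space. Let $X_j$ be the locus obtained by replacing each of the $j$ extra legs by an edge of length $\geq0$ that ends in a vertex of genus one.

At a point of local degree one, effectivity holds whatever the genus. Moreover, an effective morphism extends with degree one over an edge attached at any point, by attaching an edge to the target and copies of it along the fiber. So the locus in question is $\bigcup_jX_j$.

Over a cone with graph $G$, the preimage under forgetting one leg is a union of cones of one more dimension. There is one for each edge and each leg of $G$, and they are glued along facets at the vertices. Taking this preimage therefore preserves purity and connectedness in codimension one. By Theorem~\ref{thm:main}, each $X_j$ has both properties, in dimension $2(g-j)-3+n+2j=N-1$.

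Finally, let $j\geq1$. Take a monodromy graph of genus $g-j$ in normal form, or a line of weight $d$ if $(g-j,n)=(0,2)$. Give genus one to a variable point on an edge or leg of weight $d$. The result has the depth function $0$, so it lies in $\DR_{g-j+1,a}$. Attaching the other $j-1$ vertices of genus one freely gives a subset of $X_j\cap X_{j-1}$ of dimension $N-2$.
\end{proof}

\section{The realizability problem}

We begin with a small example in which the two loci differ.

\begin{example}
Let $g=2$ and $a=(2,2,-2,-2)$. Attach all four legs to a vertex $v$, and join $v$ to a vertex $u$. At $u$ attach two \emph{lollipops}, that is, edges that end in a loop. Let $\de$ have slope $3$ from $v$ to $u$, slope $2$ on the two stems, and slopes $\pm1$ on the loops. For any five positive edge lengths this is a rigid depth function. Its local datum at $v$ is $(2,2),(2,2),(3,1)$. This datum is not realizable, because a product of two double transpositions in $S_4$ lies in the Klein four-group. By Theorem~\ref{thm:depth}, we have a maximal cone of $\DR_{2,a}$ whose interior contains no realizable curve.
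\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
All branch data of degree at most three are realizable \cite{EKS}. This proves the first statement of (i).

For the rest, fix a branch datum of genus $h$ with partitions $\mu^1,\mu^2,\mu^3,\ldots$. Let $\Ga_0$ be a curve with a harmonic function $f$ that has no zero slopes, and with $d(x)\geq2$ wherever $g(x)>0$. Suppose that it has a point $v$ of genus $h$ with incoming slopes $\mu^1$ and outgoing slopes $\mu^2$. For each $j\geq3$, let $k_1,\ldots,k_t$ be the parts of $\mu^j$ greater than one, and attach the following graph to $v$. Take points $u_1,\ldots,u_t$ of genus zero. Join each $u_i$ to $v$ by an edge of length $1$, join $u_i$ to $u_{i+1}$ by an edge of length $d+1$, and attach $k_i-1$ lollipops to $u_i$. Call the resulting curve $\Ga$.

Let $\de$ have slope $k_i$ from $v$ to $u_i$, slope $2$ on the stems, and a peak on each loop and each long edge. Then $r(u_i)=0$, and $r(v)=0$ by \eqref{eq:RH}. Each attached graph gives one branch at $v$, and each direction of positive slope at $u_i$ is a branch by itself. So $\de$ is a depth function, and its datum at $v$ is the given one. Up to partitions $(1,\ldots,1)$, the datum at $u_i$ consists of $(k_i)$ and $k_i-1$ simple partitions, and is realizable. The other data outside $\Ga_0$ are realizable by Lemma~\ref{lem:small}.

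Let $\de'$ be any depth function on $\Ga$. Its slopes are at most $d$ by Proposition~\ref{prop:criterion}, so $\de'(u_i)\leq d$. Since $\de'$ is positive and concave on the long edges, its outgoing slopes at their ends are positive. The two ends of a loop have positive slopes and form one branch. By (D3) and concavity, each stem therefore has slope at least $2$ at $u_i$. Now $r'(u_i)\geq0$ shows that the slope at $u_i$ towards $v$ is at most $-k_i$. By concavity, the slope at $v$ towards $u_i$ is at least $k_i$. Since $r'(v)\geq0$, it equals $k_i$. Thus every depth function on $\Ga$ has the given datum at $v$.

For (ii), let $\Ga_0$ consist of $v$ and its legs, so that $a=(\mu^1,-\mu^2)$. By Proposition~\ref{prop:criterion}, the curve $\Ga$ is realizable exactly when the datum is.

For (i), use the datum $(2,2),(2,2),(3,1)$ of genus zero, whose attached graph has genus two. Let $\Ga_0$ have vertices $x,v,y$, with the incoming legs at $x$ and the outgoing legs at $y$. Join $x$ to $v$, and $v$ to $y$, by two edges of slope $2$ each. If $d>4$, also join $x$ to $y$ by an edge of slope $d-4$. Choose lengths compatible with these slopes. This graph has first Betti number at most three, so for $g\geq5$ we can choose the genus of $x$ so that $\Ga$ has genus $g$. Then $\Ga\in\DR_{g,a}\setminus\Rl_{g,a}$. This difference is open in $\DR_{g,a}$, so it has dimension $2g-3+n$ by Theorem~\ref{thm:main}.
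\end{proof}

\end{document}
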